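\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\def\R{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{keywords}{Keywords}

\begin{document}

\title{Short proofs for the threshold window:\\
Iterated majority and arbitrary limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the density of its random input grows, a monotone Boolean function switches
from $0$ to $1$ at a random point. Ahlberg and Steif described the scaling limit
of this point for iterated majority, and showed that every probability measure on
$\R$ is the scaling limit for some sequence of monotone, and even transitive,
functions. We give short, self-contained proofs of both theorems. For iterated
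majority, one inequality yields the existence of the limit, its nondegeneracy and
its Gaussian behavior at large arity. For arbitrary measures, one formula produces
the required functions, and these can be made invariant under any permutation
group that is not too large.

\begin{keywords}
Boolean functions; sharp thresholds; iterated majority function; remedian
\end{keywords}
\end{abstract}

\section{Introduction}

The probability of a monotone event often climbs from near $0$ to near $1$ over a
short range of densities. This was seen for random graphs by Erd\H{o}s and
R\'enyi~\cite{ER}, and general explanations were given by Russo~\cite{Russo} and
by Friedgut and Kalai~\cite{FK}, among others. Ahlberg and Steif~\cite{AS} asked
what shape the climb has once the range is magnified. They proved two main
theorems from first principles, one on iterated majority and one on general
functions, and our purpose is to give simpler proofs of both, in full. (A further
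result in~\cite{AS}, on percolation crossings, is derived in an appendix by Pete
from the theory of near-critical percolation. It is not treated here.)

Identify $\omega\in\{0,1\}^n$ with a subset of $[n]=\{1,\ldots,n\}$, and write
$\Pr_p$ for product measure of density $p$. Take independent variables
$\xi_1,\ldots,\xi_n$, uniform on $[0,1]$, and put $\eta_p=\{i:\xi_i\le p\}$, which
has law $\Pr_p$. A nonconstant monotone function $f:\{0,1\}^n\to\{0,1\}$ flips at
the point $T(f):=\min\{p:f(\eta_p)=1\}$, and
\begin{equation}\label{eq:flip}
\Pr\big(T(f)\le p\big)=\Pr_p(f=1)\qquad\text{for }p\in[0,1].
\end{equation}

\begin{notation}
Given a sequence $(f_n)$ we abbreviate $T(f_n)$ to $T_n$. For positive sequences,
$a_n\ll b_n$ means $a_n/b_n\to0$. The $n$-fold iterate of a map $h$ is $h^{(n)}$.
\end{notation}

\subsection{The limit law for iterated majority}

Let $m\ge3$ be odd. Iterated $m$-majority is the sequence in which $f_0$ is a
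single bit and $f_{n+1}$ is the majority of $m$ copies of $f_n$ on disjoint sets
of bits. Set
$$
\gamma(m):=m\binom{m-1}{\frac{m-1}{2}}2^{-(m-1)}\qquad\text{and}\qquad
\beta(m):=\frac{\log\frac{m+1}{2}}{\log\gamma(m)}.
$$

\begin{thm}[{\cite[Theorem~1]{AS}}]\label{thm:maj}
The following hold for iterated $m$-majority.
\begin{enumerate}[label=\itshape\alph*),itemsep=2pt]
\item As $n\to\infty$, the variables $\gamma(m)^n(T_n-\frac12)$ have a limit $W_m$
in distribution. Its distribution $F_m$ is symmetric and absolutely continuous,
with support $\R$. No linear change of variables takes $F_m$ to $F_{m'}$ when
$m\ne m'$.
\item For some $c_1,c_2\in(0,\infty)$, depending on $m$, and every $x\ge1$,
$$
\exp\big(-c_1x^{\beta(m)}\big)\le\Pr(W_m\ge x)\le\exp\big(-c_2x^{\beta(m)}\big).
$$
\item The exponents $\beta(m)$ lie in $(1,2)$ and increase strictly to $2$.
\item As $m\to\infty$, $F_m$ converges to the normal law with mean $0$ and
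variance $1/(2\pi)$.
\end{enumerate}
\end{thm}

The proof in~\cite{AS} develops an infinite product for the density of $F_m$ and
estimates it as $m\to\infty$. It obtains part~\emph{c)} from bounds on binomial
coefficients together with a numerical check of small $m$. In
Section~\ref{s.maj} we avoid the density altogether, and use instead a bound on
the speed of convergence which is uniform in $m$ (Proposition~\ref{prop:rate}).
Read at height $0$ it says that the limit is nondegenerate, and read at height $1$
it gives part~\emph{d)}. Part~\emph{c)} follows on recognizing $\beta(m)$ as a
running average of an increasing sequence.

\begin{remark}
The recursion behind the proof is well known. The variable $T_n$ is an iterated
median of uniform variables, the \emph{remedian} of Rousseeuw and
Bassett~\cite{RB}, who already obtained a limit law for it; see
also~\cite{CL,Labo}. Related iterations occur for minimax trees~\cite{ADN,MS} and
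for consensus protocols~\cite{BP}. The telescoping behind
Proposition~\ref{prop:rate} is the classical way to linearize a map at a fixed
point, which goes back to Koenigs~\cite{Koenigs} and
Poincar\'e~\cite{Poincare}; our point is that its constant does not depend on $m$.
Our proof of part~\emph{b)} is a condensed form of the one in~\cite{AS}.
\end{remark}

\subsection{Limit laws for general monotone functions}

A Boolean function is \emph{transitive} if some transitive group of permutations
of its bits leaves it unchanged. Part~\emph{b)} of the next theorem is due to
Ahlberg and Steif jointly with Martinsson. Earlier, Rossignol~\cite{Rossignol} had
constructed transitive functions whose windows have prescribed width.

\begin{thm}[{\cite[Theorem~3]{AS}}]\label{thm:all}
Fix a probability measure $\mu$ on $\R$.
\begin{enumerate}[label=\itshape\alph*),itemsep=2pt]
\item If $1\ll a_n\ll\sqrt n$, then there are monotone functions
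$f_n:\{0,1\}^n\to\{0,1\}$ such that $a_n(T_n-\frac12)$ converges in distribution
to $\mu$.
\item If $\log n\ll a_n\ll\sqrt n$, then these functions may be taken transitive.
\end{enumerate}
\end{thm}

The two parts are the cases of the trivial group and of the group of $n$ rotations
in the following statement, proved in Section~\ref{s.all}.

\begin{thm}\label{thm:group}
For each $n$ let $G_n$ be a group of permutations of $[n]$, and suppose that
$\log(2|G_n|)\ll a_n\ll\sqrt n$. For every probability measure $\mu$ on $\R$ there
are monotone $G_n$-invariant functions $f_n:\{0,1\}^n\to\{0,1\}$ such that
$a_n(T_n-\frac12)$ converges in distribution to $\mu$.
\end{thm}

\begin{remark}
From~\cite{AS} we take the idea of combining the total number of ones with nested
events that hardly notice a change of density inside the window. The union bound
and the thinning step in Lemma~\ref{lma:chain} are adapted from the proof of
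part~\emph{b)} there. That proof first reduces to finitely supported $\mu$ by a
diagonal argument, and it needs two constructions, one based on the central limit
theorem and one on a total ordering of binary words. Here the nested events come
from listing all sets of a given size in an arbitrary order, the distribution
function of $\mu$ enters the definition of $f_n$ directly, and the only limit
theorem needed is the weak law of large numbers.
\end{remark}

\section{Iterated majority}\label{s.maj}

In this section we prove Theorem~\ref{thm:maj}. Write $m=2k+1$,
$\gamma=\gamma(m)$ and $\beta=\beta(m)$. Since $\gamma(1)=1$ and
$\gamma(m)/\gamma(m-2)=m/(m-1)$, we have
\begin{equation}\label{eq:products}
\gamma=\prod_{j=1}^k\Big(1+\frac1{2j}\Big),\qquad\text{whereas}\qquad
k+1=\prod_{j=1}^k\Big(1+\frac1j\Big).
\end{equation}
Comparing factors shows that $\gamma^2>k+1$.

Let $g(u)$ be the probability that the majority of $m$ bits of density $u$ is $1$,
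so that $\Pr_p(f_n=1)=g^{(n)}(p)$. Being the distribution function of the median
of $m$ uniform variables, $g$ has derivative $m\binom{2k}{k}u^k(1-u)^k$, and
$g(\frac12)=\frac12$. Hence the function
$$
h(y):=\gamma\int_0^y(1-4t^2)_+^k\,dt,\qquad y\in\R,
$$
equals $g(\frac12+y)-\frac12$ for $|y|\le\frac12$, and $\pm\frac12$ for
$\pm y\ge\frac12$. Put $L_n(x):=h^{(n)}(\gamma^{-n}x)$, so that $L_0(x)=x$.
By~\eqref{eq:flip},
\begin{equation}\label{eq:Ln}
\Pr\big(\gamma^n(T_n-\tfrac12)\le x\big)=\tfrac12+L_n(x)
\qquad\text{for }n\ge1\text{ and }x\in\R.
\end{equation}
The integral shows that $h$ is odd, nondecreasing, $\gamma$-Lipschitz, concave on
$[0,\infty)$ and strictly concave on $[0,\frac12]$.

\begin{prop}\label{prop:rate}
The functions $L_n$ converge pointwise to a function $L$, and
$$
|L(x)-L_n(x)|\le\tfrac43\,|x|^3\gamma^{-2n}
\qquad\text{for all }n\ge0\text{ and }x\in\R.
$$
\end{prop}

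\begin{proof}
Bernoulli's inequality gives $1-4kt^2\le(1-4t^2)_+^k\le1$, and so
$|h(y)-\gamma y|\le\frac43k\gamma|y|^3$. Take $y=\gamma^{-j-1}x$. As $h^{(j)}$ is
$\gamma^j$-Lipschitz,
$$
|L_{j+1}(x)-L_j(x)|=\big|h^{(j)}(h(y))-h^{(j)}(\gamma y)\big|
\le\tfrac43k\,|x|^3\gamma^{-2j-2}.
$$
These bounds sum over $j\ge n$ to $\frac43|x|^3\gamma^{-2n}\cdot k/(\gamma^2-1)$,
and $k<\gamma^2-1$.
\end{proof}

\subsection{Proof of part \emph{a)}}

Each $L_n$ is odd, nondecreasing, $1$-Lipschitz and concave on $[0,\infty)$, and
therefore so is $L$. From $L_{n+1}(\gamma x)=h(L_n(x))$ we get
$L(\gamma x)=h(L(x))$. Proposition~\ref{prop:rate} with $n=0$ shows that $L(x)>0$
for small $x>0$. Thus $\lim_{x\to\infty}L(x)$ is a fixed point of $h$ in
$(0,\frac12]$, and by strict concavity the only such point is $\frac12$. It
follows that $F_m:=\frac12+L$ is the distribution function of a symmetric law,
which is absolutely continuous because $L$ is Lipschitz. By~\eqref{eq:Ln} it is
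the limit we seek.

The tail $\tau(x):=\Pr(W_m\ge x)=\frac12+L(-x)$ satisfies
\begin{equation}\label{eq:tail}
\tau(\gamma x)=g(\tau(x)).
\end{equation}
Since $\tau$ is positive near $0$, and $g(u)>0$ for $u>0$, it is positive
everywhere; that is, $L<\frac12$. Were $L$ constant on a subinterval of
$[0,\infty)$, concavity would keep it constant from there on, and it could not
tend to $\frac12$. So $L$ is strictly increasing and the support is $\R$.

For the last assertion we use parts~\emph{b)} and~\emph{c)}, proved below. By
\emph{b)} and symmetry, for any $a\ne0$ and $b\in\R$,
$$
\lim_{x\to\infty}\frac{\log\big(-\log\Pr(aW_m+b\ge x)\big)}{\log x}=\beta(m),
$$
and by~\emph{c)} this number determines $m$.\qed

\subsection{Proof of part \emph{b)}}

The majority is $1$ precisely when some $k+1$ of the bits are all $1$, so
$u^{k+1}\le g(u)\le2^mu^{k+1}$. Let $\psi:=-\log\tau$, a positive continuous
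function tending to infinity, and let $C:=m\log2$. As $\gamma^\beta=k+1\ge2$,
equation~\eqref{eq:tail} gives
$$
\psi(\gamma x)\le\gamma^\beta\psi(x)\qquad\text{and}\qquad
\psi(\gamma x)-C\ge\gamma^\beta\psi(x)-2C\ge\gamma^\beta\big(\psi(x)-C\big).
$$
Fix $x_0\ge1$ with $\psi(x_0)>C$. Any $x\ge x_0$ equals $\gamma^jy$ for an integer
$j\ge0$ and some $y\in[x_0,\gamma x_0]$, and iterating the two inequalities yields
$$
\frac{\psi(y)-C}{y^\beta}\le\frac{\psi(x)}{x^\beta}\le\frac{\psi(y)}{y^\beta}.
$$
The outer terms are positive and continuous on $[x_0,\gamma x_0]$, as is the
middle term on $[1,x_0]$. Hence $\psi(x)/x^\beta$ stays between two positive
constants for $x\ge1$.\qed

\subsection{Proof of part \emph{c)}}

Let $s_j:=\log(1+\frac1{2j})$ and $\varphi(s):=\log(2e^s-1)$, so that
$\varphi(s_j)=\log(1+\frac1j)$. By~\eqref{eq:products},
$$
\beta(2k+1)=\frac{s_1\rho_1+\dots+s_k\rho_k}{s_1+\dots+s_k},
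\qquad\text{where }\rho_j:=\frac{\varphi(s_j)}{s_j}.
$$
Now $\rho_j$ is the mean over $[0,s_j]$ of $\varphi'(s)=1+1/(2e^s-1)$, which
starts at $2$, decreases strictly and stays above $1$. Since $s_j$ decreases
strictly to $0$, the $\rho_j$ lie in $(1,2)$ and increase strictly to $2$. Their
running weighted averages therefore lie in $(1,2)$ and increase strictly, and they
tend to $2$ because $\sum_js_j=\infty$.\qed

\subsection{Proof of part \emph{d)}}

Stirling's formula gives $4k/\gamma^2\to\pi$ as $m\to\infty$. For fixed $x$,
Proposition~\ref{prop:rate} with $n=1$ and bounded convergence then show that
$$
F_m(x)=\frac12+\int_0^x\Big(1-\frac{4s^2}{\gamma^2}\Big)_+^k\,ds+O(\gamma^{-2})
\ \longrightarrow\ \frac12+\int_0^xe^{-\pi s^2}\,ds.
$$
This is the normal distribution function with mean $0$ and variance
$1/(2\pi)$.\qed

\section{Every measure is a limit}\label{s.all}

In this section we prove Theorem~\ref{thm:group}, and with it
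Theorem~\ref{thm:all}. We begin with a chain of monotone events of all
probabilities, up to a small error.

\begin{lma}\label{lma:chain}
Let $G$ be a group of permutations of $[n]$, let $\ell\in[n]$, and put
$\delta:=|G|2^{-\ell}+\Pr_{1/2}(|\omega|<\ell)$. There are monotone $G$-invariant
events $A(u)$, $u\in[0,1]$, which grow with $u$ and do not contain the empty
configuration, such that
$$
\big|\Pr_p(A(u))-u\big|\le\delta+2\ell\,\big|p-\tfrac12\big|
\qquad\text{for all }u,p\in[0,1].
$$
\end{lma}

\begin{proof}
List the $\ell$-element subsets of $[n]$ in any order as $B_1,\ldots,B_N$. Let
$A_j$ be the event that $\omega\supseteq\sigma(B_i)$ for some $i\le j$ and
$\sigma\in G$. These events are monotone and $G$-invariant, and
$$
\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_N=\{|\omega|\ge\ell\}.
$$
By a union bound, each step raises the $\Pr_{1/2}$-probability by at most
$|G|2^{-\ell}$. So if $A(u)$ is the last event in the chain whose
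$\Pr_{1/2}$-probability is at most $u$, then $u-\delta\le\Pr_{1/2}(A(u))\le u$.

Now let $p<q$. Condition on $\eta_q$ and suppose that it belongs to $A_j$. It then
contains one of the $\ell$-element sets defining $A_j$, and each element of this
set is missing from $\eta_p$ with conditional probability $(q-p)/q$. Hence
$$
0\le\Pr_q(A_j)-\Pr_p(A_j)\le\ell(q-p)/q.
$$
When one of the two densities is $\frac12$ we have $q\ge\frac12$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Choose integers $\ell_n$ with $\log(2|G_n|)\ll\ell_n\ll a_n$, for instance the
geometric mean of the two bounds, rounded up. For large $n$ apply
Lemma~\ref{lma:chain} with $G_n$ and $\ell_n$, obtaining events $A_n(u)$. We have
$|G_n|2^{-\ell_n}\to0$ and $\ell_n\ll n$, so $\delta\to0$. As also
$\ell_n\ll a_n$,
\begin{equation}\label{eq:flat}
\Pr_{1/2+x/a_n}\big(A_n(u)\big)\to u\qquad\text{for all }x\in\R\text{ and }u\in[0,1].
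\end{equation}
Let $F$ be the distribution function of $\mu$, put
$S_n(\omega):=a_n\big(\frac{|\omega|}{n}-\frac12\big)$, and define
$$
f_n(\omega)=1\quad\Longleftrightarrow\quad\omega\in A_n\big(F(S_n(\omega))\big).
$$
This function is $G_n$-invariant. It is monotone, since adding an element to
$\omega$ can only enlarge the monotone event on the right. It vanishes on the
empty configuration, and for large $n$ it equals $1$ on the full one, since
$F(a_n/2)\ge\frac12$ and $A_n(\frac12)\ne\emptyset$. (For the finitely many other
$n$, use the OR function.)

Fix $x\in\R$ and $\eps>0$, and let $p_n=\frac12+x/a_n$. Under $\Pr_{p_n}$, the
variable $S_n$ has mean $x$ and variance at most $a_n^2/(4n)\to0$. By Chebyshev's
inequality, $|S_n-x|\le\eps$ with probability tending to $1$, and in that case
$$
\omega\in A_n\big(F(x-\eps)\big)\ \Longrightarrow\ f_n(\omega)=1\
\Longrightarrow\ \omega\in A_n\big(F(x+\eps)\big).
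$$
By~\eqref{eq:flip} and~\eqref{eq:flat},
$$
F(x-\eps)-o(1)\le\Pr\big(a_n(T_n-\tfrac12)\le x\big)\le F(x+\eps)+o(1).
$$
Letting $\eps\to0$ gives convergence at every continuity point of $F$.
\end{proof}

\begin{remark}
The same proof gives the version for graph properties noted in~\cite{AS}, with $v$
vertices and scaling $(\log v)^2\ll a_v\ll v$. Let $r=\lceil7\log_2v\rceil$ and
$\ell=\lceil r^2/6\rceil$, and in Lemma~\ref{lma:chain} list only the sets of
$\ell$ edges within a fixed set of $r$ vertices. Each has at most
$v^r\le2^{r^2/7}=o(2^\ell)$ images under relabeling of the vertices. The last
event of the chain occurs whenever $\ell$ of those $\binom r2$ edges are present,
which has $\Pr_{1/2}$-probability tending to $1$. Since $\ell\ll a_v$,
the limit~\eqref{eq:flat} holds, and the rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{10}

\bibitem{AS}
D.~Ahlberg and J.~E. Steif.
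\newblock Scaling limits for the threshold window: When does a monotone Boolean
function flip its outcome?
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(4):2135--2161, 2017.
\newblock With an appendix by G.~Pete. See also \emph{arXiv:1405.7144}.

\bibitem{ADN}
T.~Ali~Khan, L.~Devroye, and R.~Neininger.
\newblock A limit law for the root value of minimax trees.
\newblock {\em Electron. Commun. Probab.}, 10:273--281, 2005.

\bibitem{BP}
J.~Becker and K.~Panagiotou.
\newblock Limit laws for consensus protocols on the complete graph.
\newblock Preprint, \emph{arXiv:2605.19131}, 2026.

\bibitem{CL}
M.~Chao and G.~Lin.
\newblock The asymptotic distributions of the remedians.
\newblock {\em J. Statist. Plann. Inference}, 37:1--11, 1993.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On the evolution of random graphs.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.

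\bibitem{FK}
E.~Friedgut and G.~Kalai.
\newblock Every monotone graph property has a sharp threshold.
\newblock {\em Proc. Amer. Math. Soc.}, 124(10):2993--3002, 1996.

\bibitem{Koenigs}
G.~Koenigs.
\newblock Recherches sur les int\'egrales de certaines \'equations fonctionnelles.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 1(suppl.):3--41, 1884.

\bibitem{Labo}
P.~T. Labo.
\newblock The asymptotics of wide remedians.
\newblock Preprint, \emph{arXiv:2409.09528}, 2024.

\bibitem{MS}
J.~B. Martin and R.~Stasi\'nski.
\newblock Minimax functions on Galton--Watson trees.
\newblock {\em Combin. Probab. Comput.}, 29(3):455--484, 2020.

\bibitem{Poincare}
H.~Poincar\'e.
\newblock Sur une classe nouvelle de transcendantes uniformes.
\newblock {\em J. Math. Pures Appl. (4)}, 6:313--365, 1890.

\bibitem{Rossignol}
R.~Rossignol.
\newblock Arbitrary threshold widths for monotone, symmetric properties.
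\newblock {\em J. Appl. Probab.}, 44(1):164--180, 2007.

\bibitem{RB}
P.~J. Rousseeuw and G.~W. Bassett, Jr.
\newblock The remedian: A robust averaging method for large data sets.
\newblock {\em J. Amer. Statist. Assoc.}, 85:97--104, 1990.

\bibitem{Russo}
L.~Russo.
\newblock An approximate zero-one law.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 61(1):129--139, 1982.

\end{thebibliography}

\end{document}
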